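\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oM}{\overline{M}}
\newcommand{\claim}[1]{\par\medskip\noindent\textit{Claim #1:}}

\title{Families of rational curves on rational surfaces\\ of degree at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the covering families of rational curves, of every degree, on every
nonsingular complex rational surface with $K^2\geq3$. This includes the plane
blown up in six points in arbitrary position. Two free curves of the same big
class belong to the same family if and only if they are homotopic in the
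complement of the curves orthogonal to that class. The statement fails for each
value $K^2\leq2$.

As an application we list and count all families on weak Del Pezzo surfaces of
degree at least three, and thus on all cubic surfaces with rational double
points. An ample class carries at most one family, but the number of families
in a nef class is unbounded already on the Cayley cubic.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a nonsingular complex projective rational surface with canonical
class $K$. A morphism $f\colon\PP^1\to X$ is a \textit{free curve} if it is
nonconstant and $f^*T_X$ is globally generated. A \textit{family} is a
connected component of the space of free curves. Thus the families are the
maximal irreducible systems of rational curves that cover $X$.

Lubbes and Schicho \cite{LS} reduced the classification of the families of
minimal degree to the case of weak Del Pezzo surfaces, and Lubbes \cite{Lub}
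carried it out on those surfaces. Here we drop the condition on the degree.

\medskip\noindent\textbf{Problem 1.}
\textit{Decide when two free curves on $X$ belong to the same family.}
\medskip

The first invariant is the divisor class $\beta$. If $\beta^2>0$ then there is
a second one. The finitely many curves $\Gamma$ with $\beta\Gamma=0$ are
disjoint from all free curves of class $\beta$. We denote the complement of
their union by $U_\beta$. A family determines a free homotopy class of maps
from the 2-sphere to $U_\beta$. Our main result, Theorem~\ref{thm:main}, states
that for $K^2\geq3$ this homotopy class determines the family. The blown up
points may be infinitely near or in any other special position, and $-K$ need
not be nef. The bound on $K^2$ is sharp: Example~\ref{exm:sharp}.

For example, let $X$ be the resolution of the Cayley cubic, which has four
nodes. The smooth locus of the cubic has a double cover, and curves of the same
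class may have lifts of different classes. We will see that the class $-nK$
carries exactly $\lfloor n/2\rfloor+1$ families. This is an instance of

\medskip\noindent\textbf{Problem 2.}
\textit{List all families on a weak Del Pezzo surface, and count those in a
given class.}
\medskip

Theorem~\ref{thm:count} solves this problem in degree at least three, which is
the range where $|-K|$ embeds the anticanonical model. The rational curves
through the singular points of that model are included. We do not solve
Problem~2 in degrees one and two.

On a Del Pezzo surface of degree at least three with $-K$ ample, the class
determines the family. This is part of Testa's theorem \cite{Tes}, which also
covers birational maps in degree two and general surfaces of degree one.
Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT} extended it, and studied the
dimensions of the families on weak Del Pezzo surfaces. Bourqui \cite{Bou}
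treated toric varieties. Geometric Manin's Conjecture of Lehmann and Tanimoto
\cite{LT} predicts that additional families in sufficiently positive classes
come from covers, and Gao \cite{Gao} studied the relevant covers of singular
Del Pezzo surfaces. As far as we know, the families had not been classified on
singular cubic surfaces. The comparison of algebraic with continuous maps goes
back to Segal \cite{Seg}.

The proof has two parts. In \S\ref{sec:rulings} we project curves along a
ruling and reduce to the connectedness of a Hurwitz space. Conic bundles were
used for a similar purpose on nonsingular Del Pezzo surfaces by Tanimoto
\cite{Tan}, and Hurwitz spaces with two special fibres were studied by Wajnryb
\cite{Waj}. In \S\ref{sec:choice} we show that a suitable ruling exists, except
for certain classes on cubic surfaces. Relations between relative tangent
classes, like those used there, appear in work of H\"oring, Liu and Shao
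\cite{HLS}. In \S\ref{sec:split} and \S\ref{sec:cubic} we treat the remaining
classes by lifting the adjoint relation $\beta\mapsto\beta+K$ from classes to
families. The difficulty is that a curve may break at a singular point of the
cubic, with $(-2)$-curves between the pieces. For a single node such
degenerations are described by Vakil \cite{Vak}.

\section{Families of rational curves}

We write $CD$ for the intersection product. The \textit{degree} of a class $C$
is $-KC$. A \textit{ruling} is a morphism $X\to\PP^1$ with general fibre
$\PP^1$, and we denote it by its fibre class. We call $X$ a \textit{weak Del
Pezzo surface} if $-K$ is nef and big. For these surfaces we refer to chapters
8 and 9 in \cite{Dol}. Stable maps always have genus zero.

\begin{proposition}\label{prp:std}
\textbf{(deformations of rational curves)}
\begin{itemize}
\item[\textbf{a)}] A family of degree $k$ is smooth of dimension $k+2$, we have
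$k\geq2$, and its evaluation map is smooth. Its general member avoids any given
finite set and is transversal to any given reduced curve. If an irreducible set
of nonconstant maps $\PP^1\to X$ covers $X$, then its general member is free.
\item[\textbf{b)}] A stable map with $H^1(f^*T_X)=0$ lies on a unique component
of the space of stable maps, and its nodes can be smoothed.
\item[\textbf{c)}] Suppose that a normal projective surface is covered by a
complete 1-parameter system of rational curves through a fixed point, all of
them integral. Then the system has no second fixed point, and the surface has
Picard number one.
\end{itemize}
\end{proposition}

\begin{proof}
See sections II.3, II.4 and II.5 in \cite{Kol}, and \cite{FP}.
\end{proof}

\begin{proposition}\label{prp:basic}
\textbf{(first properties of families)}

Let $K^2\geq3$ and let $\beta\neq0$ be nef.
\begin{itemize}
\item[\textbf{a)}] If $\beta^2=0$ then there is at most one family of class
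$\beta$. It consists of the covers of the fibres of a ruling.
\item[\textbf{b)}] If $\beta^2>0$ then the general member of a family of class
$\beta$ is birational onto its image. The families correspond bijectively to
the components of the variety of integral rational curves in $|\beta|$.
\item[\textbf{c)}] If $\beta^2>0$ then $H_2(U_\beta,\ZZ)\to H_2(X,\ZZ)$ is
injective.
\end{itemize}
\end{proposition}

\begin{proof}
In a) the image $C$ of a free curve satisfies $C^2=0$ and $KC\leq-2$. By
adjunction it is a smooth fibre of a ruling, and the covers of given degree of
these fibres form an irreducible set.

Suppose that the general member of a family is an $m$-fold cover of a curve $C$
of degree $k_0$, with $m\geq2$. Counting dimensions gives
$(k_0-1)+(2m+1)=mk_0+2$, so $k_0=2$. Then $C^2$ is even, and $3C^2\leq4$ by the
Hodge index theorem. Thus $C^2=0$. If $\beta^2>0$ then the degree of $\beta$ is
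at least 2, again by the index theorem, so every integral rational curve in
$|\beta|$ moves. This proves b).

Let $Z=X\setminus U_\beta$. It is negative definite, so $h^0(Z)=1$. By
Riemann--Roch $h^0(-K)\geq4$, and hence $h^1(\mathcal O_Z)=h^0(K+Z)=0$. It
follows that $H_3(X,U_\beta)\cong H^1(Z,\ZZ)=0$, which proves c).
\end{proof}

\begin{proposition}\label{prp:exist}
\textbf{(existence of families)}

On a weak Del Pezzo surface with $K^2\geq3$ every nonzero nef class is the
class of a family.
\end{proposition}

\begin{proof}
A cubic surface with rational double points has finitely many lines. Thus its
dual is a surface and not a plane, and a general tangent plane contains neither
a line nor a singular point. It cuts out an integral rational curve. This gives
a family of class $-K$ if $K^2=3$. If $K^2>3$ then we obtain one by first
blowing up general points.

The assertion is clear on $\PP^2$ and on Hirzebruch surfaces. Otherwise the
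effective cone is generated by $(-1)$-curves and $(-2)$-curves. If $\beta E=0$
for a $(-1)$-curve $E$, then we contract $E$. If there is no such curve, then
$\beta+K$ is nef. By induction it is zero or the class of a family. In the
latter case we glue free curves of classes $-K$ and $\beta+K$ at a general
point and smooth the node.
\end{proof}

\section{Families along a ruling}\label{sec:rulings}

In this section there is no restriction on $K^2$. Let $\pi\colon X\to\PP^1$ be
a ruling with fibre class $F$. Let $m_\Gamma$ be the multiplicity of a fibre
component $\Gamma$. The kernel of $d\pi$ is a line bundle of class
\[
T_F=-K-2F+\sum_\Gamma(m_\Gamma-1)\Gamma .
\]
We call $F$ \textit{good} for $\beta$ if $F\beta>0$ and $T_F\beta\geq-1$.

\begin{proposition}\label{prp:ruling}
\textbf{(classes with a good ruling)}

Let $F$ be good for the nef class $\beta$. Suppose that all fibres are reduced,
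except possibly those over $0$ and $\infty$. Let $n$ be the greatest common
divisor of the $m_\Gamma$, where $\Gamma$ runs over the components of these two
fibres with $\beta\Gamma>0$.
\begin{itemize}
\item[\textbf{a)}] If $n=1$ then there is at most one family of class $\beta$.
\item[\textbf{b)}] If $\beta^2>0$ then free curves of class $\beta$ that are
homotopic in $U_\beta$ belong to the same family.
\end{itemize}
\end{proposition}

\begin{proof}
We assume $n=1$ until claim 5. Put $e=F\beta$ and $k=-K\beta$. Let
$t_1,\ldots,t_s\in\CC^*$ be the other points with a singular fibre. We make a
list $(\Gamma_i)_{i\in I}$ in which each component $\Gamma$ over $0$ or
$\infty$ occurs $\beta\Gamma$ times. We write $I=I_0\sqcup I_\infty$ and
$m_i=m_{\Gamma_i}$. Note that $T_F\beta=k-|I|$.

Let $B$ be the irreducible variety of tuples $(c,(x_i)_{i\in I})$ with
$c\in\CC^*$ and distinct $x_i\in\CC$. A point of $B$ defines a function of
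degree $e$:
\[
\varphi(u)=c\prod_{i\in I_0}(u-x_i)^{m_i}\prod_{i\in I_\infty}(u-x_i)^{-m_i}.
\]

\claim{1} A general $\varphi$ has $|I|-2$ branch points in $\CC^*$. They are
simple and in general position, and $\varphi$ has monodromy group $S_e$.

By Riemann--Hurwitz the total ramification over $\CC^*$ is $|I|-2$. There are
finitely many covers of degree $e$ with a given branch set. Thus the branch
sets vary in dimension at least $\dim B-3=|I|-2$, which gives the assertions on
the branch points. Suppose that $\varphi=\varphi_2\circ\varphi_1$ with both
factors of degree greater than one. A branch point of $\varphi_2$ is not a
simple branch point of $\varphi$. Hence $\varphi_2$ is branched only over $0$
and $\infty$, and its degree divides $n$. This is impossible, so the monodromy
group is primitive. If $|I|>2$ then it contains a transposition and equals
$S_e$. If $|I|=2$ then $e=n=1$.

\medskip
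Let $B'$ be the finite cover of a dense open subset of $B$ given by the
following additional data: an ordering of each fibre $\varphi^{-1}(t_j)$, and
for each $i$ a branch of $\varphi^{1/m_i}$ near $x_i$. Choosing this branch
amounts to choosing an $m_i$-th root of the leading coefficient of $\varphi$ at
$x_i$.

\claim{2} $B'$ is irreducible.

We have to show that the monodromy is all of $(S_e)^s\times\prod_i\ZZ/m_i$. Fix
general $x_i$ and vary $c$. By claim 1 the monodromy on each
$\varphi^{-1}(t_j)$ is $S_e$. Moreover the branch points pass through the $t_j$
one at a time. A small loop around such a value of $c$ acts as a transposition
on one fibre and trivially on all other data. The conjugates of these loops
generate $(S_e)^s$.

A small loop of $x_i$ around $x_l$ acts by $\pm m_l$ on $\ZZ/m_i$, by $\pm m_i$
on $\ZZ/m_l$, and trivially on the other cyclic factors. Given a prime $p$,
choose $l$ with $p\nmid m_l$. The loops around $x_l$ then generate the $p$-part
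of $\prod_i\ZZ/m_i$. The claim follows.

\medskip
For $b\in B'$ let $X_b$ be the minimal resolution of the normalized pullback of
$X$ along $\varphi$. It is a ruled rational surface. The data $b$ select a
component in each fibre of $X_b$ lying over $0$, $\infty$ or some $t_j$, as
follows. We distribute the ordered set $\varphi^{-1}(t_j)$ over the components
$\Gamma$ of $\pi^{-1}(t_j)$ by a fixed rule, giving $\beta\Gamma$ points to
$\Gamma$. For $x_i$ we fix, once and for all, a general point of $\Gamma_i$ and
a local equation $w$ of $\Gamma_i$ there with $\pi=w^{\pm m_i}$. The $m_i$
points of $X_b$ above it correspond to the choices of $w=\varphi^{\pm1/m_i}$,
and we select the component through the chosen point. Every component
dominating $\Gamma_i$ is selected for some choice.

We say that a curve $f$ of class $\beta$ has \textit{type} $b$ if
$\pi f=\varphi$ and the induced section of $X_b$ meets all selected components.
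A general member of any family is transversal to the reduced fibres in
question, and so it has some type.

\claim{3} Every family of class $\beta$ contains a curve of type $b$, for
general $b\in B'$.

The first order deformations of a general member $f$ that fix $\pi f$ form the
space $H^0(f^*T_F)$. Since $T_F\beta\geq-1$, it has dimension $k-|I|+1$. Hence
the functions $\pi f$ vary in dimension at least
$(k+2)-(k-|I|+1)=\dim B'$. The types that occur form a constructible subset of
$B'$, and by claim 2 it is dense.

\claim{4} Assertion a) holds.

Given two families, choose members $f$ and $f'$ of the same type $b$. The
difference of the two sections of $X_b$ is orthogonal to all fibre components.
It is thus a multiple of the fibre class. It is also orthogonal to the pullback
of an ample class of $X$, so it is zero. The sections therefore lie in a
pencil. Those members of the pencil that are sections with free image in $X$
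form an open subset, and this subset connects $f$ with $f'$.

\claim{5} Assertion b) holds.

Let $U'\supset U_\beta$ be the complement of the components $\Gamma$ over $0$
and $\infty$ with $\beta\Gamma=0$. Adjoining $\pi^{1/n}$ gives an \'etale cover
of $U'$. It extends to a nonsingular surface $\tilde X\to X$, ruled by
$\pi^{1/n}$, whose fibres over $\CC^*$ are reduced. A homotopy between two free
curves in $U_\beta$ lifts to a homotopy between two free curves on $\tilde X$.
These have the same class. Since the cover is \'etale along them, the ruling of
$\tilde X$ is good for that class. The components that they meet over $0$ and
$\infty$ have multiplicities $m_i/n$. By a) the lifts belong to the same
family, and hence so do their images.
\end{proof}

\section{Existence of good rulings}\label{sec:choice}

In this section $K^2=3$. A ruling of $X$ is then obtained from a Hirzebruch
surface by five blowups, and a nonreduced fibre requires at least two. Thus
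there are at most two nonreduced fibres, and Proposition~\ref{prp:ruling}
applies to every good ruling.

If $X$ is a weak Del Pezzo surface then we call it a \textit{cubic}. There are
21 Weyl equivalence classes of cubics, and they are distinguished by the Dynkin
type of their $(-2)$-curves (see \cite{Dol}, or rows 32--52 of the table in
\cite{Lub}). We call a cubic \textit{special} if its type is one of
\[
4A_1,\qquad A_3+2A_1,\qquad A_5+A_1,\qquad 3A_2,\qquad D_5,\qquad E_6,
\]
and \textit{ordinary} otherwise. The type of an ordinary cubic is a proper
subdiagram of $E_6$ with components $A_n$ or $D_4$. In particular its
$(-2)$-curves span a primitive sublattice of $\mathrm{Pic}(X)$ of rank at most
five.

A \textit{$(-1)$-class} has degree 1 and square $-1$. On a cubic it is the sum
of a $(-1)$-curve and $(-2)$-curves, and the product of two $(-1)$-classes is
$-1$, $0$ or $1$. The classes of degree 2 and square 0 are the $-K-\varepsilon$
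with $\varepsilon$ a $(-1)$-class. The linear series of such a class consists
of a ruling and a fixed part made of $(-2)$-curves. A singular fibre on a cubic
is either a reduced chain with a $(-1)$-curve at each end, or of the form
$2D+R+R'$ with $(-2)$-curves $R\neq R'$. In the second case it has one
$(-1)$-curve, and its other components form a diagram $D_n$ with $n\geq2$.

\begin{proposition}\label{prp:good}
\textbf{(existence of a good ruling)}

Let $K^2=3$ and let $\beta$ be nef and big. Suppose that no ruling is good for
$\beta$. Then $X$ is an ordinary cubic, and $\beta E\geq2$ for all
$(-1)$-curves $E$.
\end{proposition}

\begin{proof}
Since $\beta$ is big, $F\beta>0$ for every ruling. Hence a good ruling exists
as soon as some nontrivial nonnegative combination of classes $T_F$ is
effective or zero.

\claim{1} $X$ is a cubic.

Otherwise $|-K|$ has a nonzero fixed part. Its moving part $P$ then satisfies
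$h^0(P)\geq4$ and $h^0(K+P)=0$. The second condition implies that the
components of a general member of $|P|$ are smooth rational curves. Thus either
$P=aF$ for a ruling $F$ with $a\geq3$, or $|P|$ maps $X$ birationally onto a
surface of minimal degree $P^2\geq2$. This surface is a rational normal scroll,
possibly a cone, or the Veronese surface. In each case $P-F-F'$ is effective
for rulings $F$ and $F'$, which may coincide. For the Veronese surface we take
the lines through a blown up point. It follows that $T_F+T_{F'}$ is effective,
a contradiction.

\claim{2} $\beta E\geq2$ for all $(-1)$-curves $E$.

Using the Weyl group we choose a standard basis $h,e_1,\ldots,e_6$ in which
$\beta=dh-\sum a_ie_i$ with $a_1\geq\cdots\geq a_6$ and $d\geq a_1+a_2+a_3$.
Then $a_6$ is the minimum of $\beta$ on the $(-1)$-classes. Let $F$ be the
moving part of $h-e_1$. We find that
\[
T_F\beta\geq\bigl(-K-2(h-e_1)\bigr)\beta
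=(d-a_1-a_2-a_3)+(2a_1-a_4-a_5)-a_6\geq-a_6 .
\]
Since $F$ is not good, $a_6\geq2$.

\claim{3} $X$ is not of type $4A_1$, $3A_2$ or $D_5$.

It is enough to consider one surface in each Weyl equivalence class.

For $4A_1$ we blow up the six vertices of a complete quadrilateral, with
exceptional curves $e_{ij}$ and $\sigma=\sum e_{ij}$. The six rulings
$h-e_{ij}$ have $T_F=h-\sigma+2e_{ij}$, with sum $6h-4\sigma$. The ruling
$2h-\sigma+e_{12}+e_{34}$ contains $e_{12}$ and $e_{34}$ with multiplicity two,
so $T_F=-h+\sigma-e_{12}-e_{34}$. There are three rulings of this kind, and
their classes $T_F$ have sum $-3h+2\sigma$. The first sum plus twice the second
is zero.

For $3A_2$ the surface is toric. Its boundary is a cycle made of three
$(-1)$-curves $E_i$ and six $(-2)$-curves. If $R_i$ and $R_i'$ are the
neighbours of $E_i$, then $F_i=R_i+2E_i+R_i'$ is a ruling. We find that
$\sum(-K-2F_i+E_i)=\sum(R_i+R_i')$, so $\sum T_{F_i}$ is effective.

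For $D_5$ let the $(-2)$-curves be $r_0=h-e_1-e_2-e_3$ and $r_i=e_i-e_{i+1}$
for $1\leq i\leq4$. There are two rulings with nonreduced fibres
\[
F=r_0+r_2+2(r_3+r_4+e_5),\qquad
F'=r_0+r_4+2(r_3+r_2+r_1+(h-e_1-e_6)).
\]
We have $T_F=h+e_1-e_2-e_4-e_5-e_6$ and $T_{F'}=-2h+e_1+e_2+e_3+e_5+2e_6$. Thus
$2T_F+T_{F'}=3r_1+2r_2+3r_3+r_4$ is effective.

\claim{4} $X$ is not of type $A_3+2A_1$, $A_5+A_1$ or $E_6$.

Deformations of the singular points of a cubic surface extend to the surface
(proposition 3.1 in \cite{HP}). After simultaneous resolution, $X$ is therefore
a limit of cubics $X_t$ of type $4A_1$ in the first two cases, and of type
$D_5$ in the third.

Let $F$ be a ruling of $X_t$, and let $F_0$ be the moving part of $|F|$ on $X$.
Since $h^0(F)=2$ on all these surfaces, a basis $s_0,s_1$ of sections on $X$
extends to $X_t$. The twisted form $s_0\,ds_1-s_1\,ds_0$ vanishes on $X_t$
along a divisor of class $T_F+K+2F$. On $X$ its divisorial zero locus has class
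$T_{F_0}+K+2F$, and it contains the limit of the former divisors. Hence
$T_{F_0}-T_F$ is effective or zero. Effective classes stay effective in the
limit, so the relations of claim 3 yield a good ruling on $X$.
\end{proof}

\begin{proposition}\label{prp:ordinary}
\textbf{(properties of ordinary cubics)}

Let $X$ be an ordinary cubic.
\begin{itemize}
\item[\textbf{a)}] Every ruling has at most one nonreduced fibre, and at least
one reduced singular fibre.
\item[\textbf{b)}] A nef class with a good ruling carries exactly one family.
\item[\textbf{c)}] There is exactly one family $\cA$ of class $-K$. Its curves
through a general point form an irreducible set.
\end{itemize}
\end{proposition}

\begin{proof}
Two nonreduced fibres would give four distinct $(-2)$-curves whose sum is
divisible by 2, contrary to primitivity. If the only singular fibre were
nonreduced, then it would contain a diagram $D_5$. This proves a). It follows
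that $n=1$ in Proposition~\ref{prp:ruling}, and together with
Proposition~\ref{prp:exist} this gives b). By Proposition~\ref{prp:good} we may
apply b) to $-K$.

The blowup of a general point of $X$ has the same $(-2)$-curves as $X$. It is
generically a double cover of the plane, branched along a reduced quartic. The
curves of $\cA$ through the point correspond to the tangent lines of the
nonlinear components of the quartic; these are the T3 families of \cite{Lub}.
Suppose that there are two such components. Then the quartic is a union of
conics $q_1q_2=0$. The divisor of $q_1$ on the blowup has class $-2K$, and it
has even multiplicity along all curves other than $(-2)$-curves. By primitivity
all its multiplicities are even. As the Picard group has no torsion,
$q_1/\ell^2$ is then a square in the function field, where $\ell$ is a linear
form. But this field is $\CC(\PP^2)(\sqrt{q_1q_2}/\ell^2)$, in which
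$q_1/\ell^2$ is not a square. This proves c).
\end{proof}

\section{Splittings}\label{sec:split}

Let $X$ be an ordinary cubic. Let $M$ be a family of big class $\beta$ and
degree $k$, so that $k\geq3$. Let $\oM$ be the normalization of its closure in
the space of stable maps. Sending a stable map to its image cycle maps $\oM$
onto a subvariety $V(M)\subset|\beta|$ of dimension $k-1$.

We call an integral curve \textit{positive} if it is not a $(-2)$-curve. By
Proposition~\ref{prp:std} the integral rational curves of degree $j\geq1$ vary
in dimension at most $j-1$. The components of this dimension are the
$(-1)$-curves if $j=1$, and come from families if $j\geq2$. Hence the cycles in
$V(M)$ with $l$ positive components, counted with multiplicity, vary in
dimension at most $k-l$.

A \textit{splitting} of $M$ is an irreducible closed subset of $\oM$ whose
cycles have at least two positive components and vary in dimension $k-2$. Its
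general cycle is
\[
C_1+C_2+T,
\]
where $T$ is a fixed sum of $(-2)$-curves. The \textit{parts} $C_1$ and $C_2$
are distinct and vary independently. Each of them is a $(-1)$-curve or a
general curve in a family.

\begin{proposition}\label{prp:split}
\textbf{(existence of splittings)}
\begin{itemize}
\item[\textbf{a)}] Let $f\in\oM$, and let $P\neq Q$ be positive curves of
multiplicity one in its cycle. Let $\Phi$ be the connected component containing
$f$ of the fibre of $\oM\to V(M)$. Then there are general members of a
splitting that tend to some $f'\in\Phi$, such that $P$ lies in the limit of one
part and $Q$ in the limit of the other.
\item[\textbf{b)}] $M$ has a splitting with a $(-1)$-curve as one of its parts.
\end{itemize}
\end{proposition}

\begin{proof}
\claim{1} Assertion a) holds.

Choose two small discs transversal to $P$ and two transversal to $Q$, at
general points. A stable map whose cycle is close to that of $f$ has exactly
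one point over each disc. The cross ratio of these four points is a nonconstant
holomorphic map to $\overline M_{0,4}=\PP^1$. On $\Phi$ its value is the
boundary point that separates the two pairs.

This map descends to the Stein factorization of $\oM\to V(M)$, near the point
defined by $\Phi$. There the preimage of the boundary point has pure
codimension one. Its cycles have at least two positive components, and the
Stein factorization is finite over $V(M)$. So a branch of this preimage is
dominated by a splitting. By properness we obtain the required limit
$f'\in\Phi$.

\claim{2} $M$ has a splitting.

The curves of $M$ through $k-2$ general points vary in dimension one. The
anticanonical model of $X$ has Picard number at least two. By
Proposition~\ref{prp:std}c), applied to that model, some cycle in $V(M)$
through these points has at least two positive components. Such cycles
therefore vary in dimension $k-2$.

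\claim{3} Assertion b) holds.

Choose a splitting for which the degree $j$ of $C_2$ is minimal, and suppose
that $j\geq2$. Then $C_2$ specializes to a cycle whose positive components are
two distinct curves $P$ and $Q$, each of multiplicity one. For $j=2$ this is
Proposition~\ref{prp:ordinary}a), and for $j\geq3$ it is claim 2. The part
$C_1$ has degree at least $j$, so it moves, and we may keep it distinct from
$P$ and $Q$. We obtain a cycle in $V(M)$ with positive components $C_1$, $P$
and $Q$. By a) some splitting separates $P$ from $Q$. One of its parts has the
degree of $P$ or of $Q$, contrary to the minimality of $j$.
\end{proof}

\begin{proposition}\label{prp:shape}
\textbf{(the $(-2)$-curves in a splitting)}

Let $f$ be a general member of a splitting, with cycle $C_1+C_2+T$.
\begin{itemize}
\item[\textbf{a)}] If $T\neq0$ then $T$ is the image of one connected subcurve
of the domain, which joins the two parts.
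\item[\textbf{b)}] If $C_2$ is a $(-1)$-curve, then $C_2+T$ is a $(-1)$-class.
\end{itemize}
\end{proposition}

\begin{proof}
Remove the two parts from the domain. Let $\Sigma$ be a connected component of
what remains. By stability it is not contracted. Its image cycle $\tau\neq0$
lies on a connected component $S$ of the union of the $(-2)$-curves. We regard
$\tau$ as an element of the root lattice of $S$, with the positive definite
form $\langle R,R'\rangle=-RR'$. A branch of a curve meeting $S$ defines a
dominant weight by its intersection numbers with the components of $S$.

A general free curve is transversal to $S$, so its branches have fundamental
weights. If a $(-1)$-curve meets $S$ with weight $\omega$, then
$-1+\|\omega\|^2\leq1/3$ by the Hodge index theorem. Thus $\|\omega\|^2<2$, and
$\omega$ is minuscule.

Let $\mu$ be the sum of the weights of the one or two branches attached to
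$\Sigma$. On a nearby irreducible curve of $M$, consider the region close to
$\Sigma$ and to small discs in these branches. Its intersection numbers with
the components of $S$ are given by $\nu=\mu-\tau$. Hence $\nu$ is dominant.

\claim{1} Assertion a) holds.

Suppose that only one branch is attached to $\Sigma$. Then $\mu$ is a
fundamental weight that is not minuscule. So $S$ has type $D_4$, the branch
meets the central curve, and $\nu=0$. The region above is then a disc in a
small neighbourhood of $S$, disjoint from $S$. Its boundary is a meridian of
the central curve. But this meridian is the element $-1$ of the local
fundamental group, which is the quaternion group \cite{Mum}. This is a
contradiction. Thus $\Sigma$ meets both parts, and it is unique since the
domain is a tree.

\claim{2} If $\mu=\omega'+\omega$ with $\omega'$ fundamental and $\omega$
minuscule, then $\nu-\omega'$ lies in the Weyl orbit of $\omega$.

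For $A_n$ write $\omega_a=(1,\ldots,1,0,\ldots,0)$ with $a$ ones. If $a\leq b$
then the dominant weights below $\omega_a+\omega_b$ are the
$\omega_{a-i}+\omega_{b+i}$ with $i\geq0$. Subtracting $\omega_a$ leaves a
permutation of $\omega_b$, and subtracting $\omega_b$ leaves a permutation of
$\omega_a$.

For $D_4$ we may assume by triality that $\omega=(1,0,0,0)$. The possibilities
are:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||l|}
\hline
$\omega'$ & $\nu$\\\hline\hline
$(1,0,0,0)$ & $(2,0,0,0)$,\quad $(1,1,0,0)$,\quad $(0,0,0,0)$\\\hline
$(1,1,0,0)$ & $(2,1,0,0)$,\quad $(1,1,1,0)$,\quad $(1,0,0,0)$\\\hline
$\frac12(1,1,1,\pm1)$ & $\frac12(3,1,1,\pm1)$,\quad $\frac12(1,1,1,\mp1)$\\\hline
\end{tabular}
\end{center}
In each case $\nu-\omega'$ is a coordinate vector up to sign.

\claim{3} Assertion b) holds.

We may assume that $T=\tau\neq0$. Let $\omega$ be the weight of $C_2$. By claim
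2 we have $\|\omega-\tau\|=\|\omega\|$. Hence
$(C_2+T)^2=-1+2\langle\omega,\tau\rangle-\|\tau\|^2=-1$.
\end{proof}

\section{Classification of families on ordinary cubics}\label{sec:cubic}

\begin{theorem}\label{thm:cubic}
\textbf{(families on ordinary cubics)}

On an ordinary cubic every nonzero nef class $\beta$ carries exactly one
family.
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{prp:exist}. We prove uniqueness by induction on
the degree $k$. By Propositions~\ref{prp:basic} and~\ref{prp:ordinary} we may
assume that $\beta$ is big and has no good ruling. Then $\beta+2K$ is nef by
Proposition~\ref{prp:good}, and so $k\geq6$.

\claim{1} Let $N$ be a family. The stable maps obtained by gluing a curve of
$\cA$ to a curve of $N$ at one point form an irreducible set $W(N)$. It lies in
the closure of a unique family, which we denote by $\cA+N$.

The set is the image of the fibre product over $X$ of the two spaces of pointed
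curves. Both evaluation maps are smooth, and the one for $\cA$ has irreducible
general fibre by Proposition~\ref{prp:ordinary}c). Hence the fibre product is
irreducible. Now apply Proposition~\ref{prp:std}b).

\medskip
Let $M$ be a family of class $\beta$. By Proposition~\ref{prp:split} it has a
splitting with general cycle $C+E+T$, where $E$ is a $(-1)$-curve. By
Proposition~\ref{prp:shape} the class $\varepsilon=E+T$ is a $(-1)$-class. Put
$\gamma=\beta-\varepsilon+K$.

\claim{2} The class $\gamma$ carries a family $N$ whose general member is
birational onto its image, and $C$ belongs to $\cA+N$.

For a $(-2)$-curve $R$ we have $\gamma R=CR\geq0$. For a $(-1)$-curve $E'$ we
have $\gamma E'\geq2-1-1=0$. Thus $\gamma$ is nef of degree $k-4\geq2$, and it
carries a family $N$. If the general member of $N$ is not birational, then
$\gamma=mF$ for a ruling $F$ and $m\geq2$. In that case $k\geq8$ and
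$F\beta=2+F\varepsilon\leq4$. It follows that $T_F\beta\geq k-2F\beta\geq0$,
which was excluded. Finally, the class of $C$ has degree $k-1$, so by induction
its only family is $\cA+N$.

\claim{3} $\oM$ contains a stable map $f$ with the following properties. Its
cycle contains distinct curves $A$ of $\cA$ and $Q$ of $N$ with multiplicity
one. The component over $A$ has a single node, which joins it to the component
over $Q$. No other curve of the cycle, and no $(-2)$-curve, passes through the
image $y$ of this node.

Within the splitting, let $C$ tend to a general member $A\cup Q$ of $W(N)$. The
point where the rest of the domain is attached to $C$ tends to a point $x$ of
$A\cup Q$, which maps to $E$ or to a $(-2)$-curve. If $x$ lies on $Q$ then the
limit has the required properties. This is always the case if $T\neq0$, because
$A$ is disjoint from the $(-2)$-curves.

It remains to consider the case where $T=0$ and $x$ is the unique point of
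$A\cap E$. Since $W(N)$ is irreducible, $\oM$ then contains the corresponding
stable map for every member of $W(N)$. We have $\gamma E=\beta E>0$. So through
a general point $z\in E$ there pass curves $A$ of $\cA$ and $Q$ of $N$, and we
glue them at $z$. The resulting point $g\in\oM$ consists of $A$, $Q$ and $E$,
attached to one contracted component. We have $H^1(T_X|_E)=0$, and $g^*T_X$ is
globally generated on the other components. Thus $H^1(g^*T_X)=0$, and every
small deformation of $g$ belongs to $\oM$. We deform $g$ by keeping $E$
attached to $Q$ at $z$, while moving $A$ so that it is attached at a nearby
general point of $Q$. This gives $f$.

\claim{4} $M=\cA+N'$ for a family $N'$ of class $\beta+K$.

Apply Proposition~\ref{prp:split}a) to $f$, $A$ and $Q$. All stable maps in
$\Phi$ have the same cycle. The nodes on the component over $A$ are thus
confined to a finite set. The degree of the subcurve attached at each point of
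this set is locally constant on $\Phi$. As $\Phi$ is connected, the limit $f'$
again has a single node on this component. It lies over $y$ and joins $A$ to
$Q$.

A node that separates the two parts of the splitting must tend to this node,
and so does not map to a $(-2)$-curve. By Proposition~\ref{prp:shape}a) the
general member of the splitting is the union of its two parts. One of them
tends to $A$ and has class $-K$. The other has class $\beta+K$ and degree at
least 3, so it is free.

\claim{5} The theorem holds.

By induction $N'$ is the only family of class $\beta+K$. Claim 4 shows that $M$
is determined by $\beta$.
\end{proof}

\section{Classification of families on rational surfaces}

\begin{theorem}\label{thm:main}
\textbf{(families are determined by homotopy classes)}

Let $X$ be a nonsingular complex projective rational surface with $K^2\geq3$.
Let $f$ and $f'$ be free curves of the same class $\beta$.
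\begin{itemize}
\item[\textbf{a)}] If $\beta^2=0$ then $f$ and $f'$ belong to the same family.
\item[\textbf{b)}] If $\beta^2>0$ then $f$ and $f'$ belong to the same family
if and only if they are freely homotopic in $U_\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion a) is Proposition~\ref{prp:basic}a). In b) the condition is
necessary, since a family is connected and all its members lie in $U_\beta$.

Conversely, suppose that $f$ and $f'$ are homotopic in $U_\beta$. A homotopy of
2-spheres in a real 4-manifold can be moved off a finite set. We may therefore
blow up general points and assume that $K^2=3$. If $\beta$ has a good ruling
then we apply Proposition~\ref{prp:ruling}b). Otherwise $X$ is an ordinary
cubic by Proposition~\ref{prp:good}, and we apply Theorem~\ref{thm:cubic}.
\end{proof}

\begin{example}\label{exm:sharp}
\textbf{(the bound on $K^2$ is sharp)}

Let $-K$ be ample with $K^2=2$. The rational curves in $|-K|$ vary in dimension
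one. Their double covers form a set of maps of dimension 6, and hence a family
of class $-2K$. Gluing two distinct rational curves in $|-K|$ and smoothing the
node gives another family of this class, whose general member is birational.
Here $U_{-2K}=X$ is simply connected, so the members of the two families are
homotopic. Blowing up general points gives examples for all $K^2\leq2$.
\end{example}

\section{Applications of the classification}

\begin{proposition}\label{prp:severi}
\textbf{(irreducibility of Severi varieties)}

Let $X$ be a nonsingular rational surface with $K^2\geq3$. Let $\beta$ be nef
and big with $U_\beta$ simply connected, for instance ample. Then the variety
of integral rational curves in $|\beta|$ is irreducible or empty.
\end{proposition}

\begin{proof}
By the Hurewicz theorem and Proposition~\ref{prp:basic}c), all free curves of
class $\beta$ are homotopic in $U_\beta$. Apply Theorem~\ref{thm:main} and
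Proposition~\ref{prp:basic}b).
\end{proof}

Now let $X$ be a weak Del Pezzo surface, and let $\beta$ be nef and big. We
contract $(-1)$-curves orthogonal to $\beta$ as long as there are any, and then
the $(-2)$-curves orthogonal to $\beta$. The result is a surface $\bar X$ with
rational double points, and $U_\beta$ is its smooth locus minus a finite set.
The group $G=\pi_1(U_\beta)$ is a quotient of the fundamental group of the
smooth locus of the anticanonical model of $\bar X$, which is finite \cite{GZ}.
Let $q\colon Y\to\bar X$ be the minimal resolution of the finite cover of
$\bar X$ that extends the universal cover of $U_\beta$. That finite cover is
unramified in codimension one. Hence $Y$ is a weak Del Pezzo surface with an
action of $G$, and
\begin{equation}\label{eq:degree}
9\geq K_Y^2=|G|\,K_{\bar X}^2\geq|G|\,K_X^2 .
\end{equation}
A \textit{lift} of $\beta$ is a nef class $\alpha$ on $Y$, orthogonal to the
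curves contracted by $q$, such that $q_*\alpha$ is the image of $\beta$ on
$\bar X$.

\begin{theorem}\label{thm:count}
\textbf{(all families on weak Del Pezzo surfaces)}

Let $X$ be a weak Del Pezzo surface with $K^2\geq3$, and let $\beta$ be nef and
big. The families of class $\beta$ correspond bijectively to the $G$-orbits of
lifts of $\beta$.
\end{theorem}

\begin{proof}
\claim{1} Every lift $\alpha$ carries exactly one family on $Y$.

Existence is Proposition~\ref{prp:exist}. If $G$ is trivial then uniqueness
follows from Proposition~\ref{prp:severi}. Otherwise $K_Y^2\geq6$. If $\alpha$
is big, then \eqref{eq:degree} applied to $Y$ and $\alpha$ shows that
$U_\alpha$ is simply connected, and we use Proposition~\ref{prp:severi} again.
If $\alpha^2=0$ then we use Proposition~\ref{prp:basic}a).

\claim{2} The theorem holds.

A free curve in $U_\beta$ has $|G|$ lifts to the universal cover. They are
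free, and $G$ permutes them transitively. Conversely, a general free curve on
$Y$ whose class is a lift lies in the universal cover, and it maps to a free
curve of class $\beta$. Thus the families of class $\beta$ correspond to the
$G$-orbits of families on $Y$ whose class is a lift. Now apply claim 1.
\end{proof}

\begin{example}
\textbf{(Cayley cubic)}

Let $Y$ be the plane blown up in the three coordinate points. The standard
quadratic involution acts on $Y$ with four fixed points, and the quotient is
the Cayley cubic. Let $X$ be the resolution of this quotient, and let
$\beta=-nK$. Then $Y$ is the surface of Theorem~\ref{thm:count}, and
$G=\ZZ/2$.

The involution exchanges the class $H$ of lines with the class $H'$ of conics
through the three points, and $H+H'=-K_Y$. The anti-invariant classes are the
multiples of $H-H'$. It follows that the lifts of $\beta$ are the classes
$aH+(n-a)H'$ with $0\leq a\leq n$. Hence the variety of integral rational
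curves in $|-nK|$ has exactly $\lfloor n/2\rfloor+1$ components, each of
dimension $3n-1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BLRT} R. Beheshti, B. Lehmann, E. Riedl and S. Tanimoto,
\textit{Rational curves on del Pezzo surfaces in positive characteristic},
arXiv:2110.00596.

\bibitem{Bou} D. Bourqui, \textit{Algebraic points, non-anticanonical heights
and the Severi problem on toric varieties}, Proc. London Math. Soc. 113 (2016).

\bibitem{Dol} I. Dolgachev, \textit{Classical algebraic geometry: a modern
view}, Cambridge University Press, 2012.

\bibitem{FP} W. Fulton and R. Pandharipande, \textit{Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. 62, part 2 (1997).

\bibitem{Gao} R. Gao, \textit{Quasi-\'etale covers of Du Val del Pezzo surfaces
and Zariski dense exceptional sets in Manin's conjecture}, arXiv:2406.16240.

\bibitem{GZ} R. V. Gurjar and D.-Q. Zhang, \textit{$\pi_1$ of smooth points of
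a log del Pezzo surface is finite I, II}, J. Math. Sci. Univ. Tokyo 1 (1994)
and 2 (1995).

\bibitem{HP} P. Hacking and Y. Prokhorov, \textit{Smoothable del Pezzo surfaces
with quotient singularities}, Compos. Math. 146 (2010).

\bibitem{HLS} A. H\"oring, J. Liu and F. Shao, \textit{Examples of Fano
manifolds with non-pseudoeffective tangent bundle}, J. London Math. Soc. 106
(2022).

\bibitem{Kol} J. Koll\'ar, \textit{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{LT} B. Lehmann and S. Tanimoto, \textit{Geometric Manin's conjecture
and rational curves}, Compos. Math. 155 (2019).

\bibitem{Lub} N. Lubbes, \textit{Minimal families of curves on surfaces}, arXiv
preprint, 2013.

\bibitem{LS} N. Lubbes and J. Schicho, \textit{Lattice polygons and families of
curves on rational surfaces}, J. Algebraic Combin. 34 (2011).

\bibitem{Mum} D. Mumford, \textit{The topology of normal singularities of an
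algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).

\bibitem{Seg} G. Segal, \textit{The topology of spaces of rational functions},
Acta Math. 143 (1979).

\bibitem{Tan} S. Tanimoto, \textit{The spaces of rational curves on del Pezzo
surfaces via conic bundles}, arXiv:2506.18239.

\bibitem{Tes} D. Testa, \textit{The irreducibility of the spaces of rational
curves on del Pezzo surfaces}, J. Algebraic Geom. 18 (2009).

\bibitem{Vak} R. Vakil, \textit{Counting curves on rational surfaces},
Manuscripta Math. 102 (2000).

\bibitem{Waj} B. Wajnryb, \textit{Orbits of Hurwitz action for coverings of a
sphere with two special fibers}, Indag. Math. 7 (1996).

\end{thebibliography}

\end{document}
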